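\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}{\mathbf{Gray}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Bicat}{\mathbf{Bicat}}
\newcommand{\Tricat}{\mathbf{Tricat}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fK}{\mathfrak{K}}
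\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\PB}{\mathcal{P}\mathfrak{B}}
\newcommand{\op}{\mathrm{op}}

\title{Coherence for trilimits via injective presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every small tricategory is triequivalent to a $\Gr$-category in which the trilimits for any prescribed set of admissible weights are $\Gr$-enriched limits. The admissible weights include all flexible and semiflexible weights, of any size and on any shape, and every weight whose enriched limits are always trilimits. This removes the hom-wise cofibrancy, finiteness and completeness hypotheses from Miranda's coherence theorem and enlarges its class of weights. Trihomomorphisms preserving these trilimits can be strictified as well. For conical limits the result is optimal: no further shape can be added, not even that of towers.
\end{abstract}

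\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

A coherence theorem for limits replaces a universal property holding up to equivalence with one holding up to isomorphism. The prototype is due to Power \cite{PowerBilimits}: a bicategory with finite bilimits is biequivalent to a $2$-category with finite flexible limits \cite{BKPS}. Flexible weights are not the only ones relevant to bilimits. By Corollary 16 of \cite{BourkeGarner}, the weights whose strict limits are always bilimits are exactly the semiflexible ones.

Trilimits were defined in \cite{PowerThree} and were related to $\Gr$-enriched limits by Campbell \cite{Campbell} and Miranda \cite{Miranda}. The strongest coherence statement for them that we know of is Theorem 5.1.7 of \cite{Miranda}. It asserts that a small tricategory with finite trilimits is triequivalent to a possibly large $\Gr$-category having enriched limits for finite flexible weights on \emph{hom-wise cofibrant} shapes. Our aim is to remove these restrictions, and to see how far the class of weights can be enlarged.

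To follow Power's strategy one needs a supply of presheaves which is closed under enriched limits, and between which strict transformations model all weak ones. In dimension three these two demands compete. Cofibrant presheaves satisfy the second but not the first, since already the cartesian square of the arrow category is not a cofibrant $2$-category. Nor is there an enriched cofibrant replacement functor with which to correct a limit \cite[Proposition A.1]{LackRosicky}.

We therefore put the condition on the codomain of a transformation rather than on its domain, and work with \emph{injective} presheaves. These are built by a double dualisation, in the manner of character modules, with $\Cat$ in the role of $\mathbb{Q}/\mathbb{Z}$. There is an apparent circularity, since the presheaves must be injective relative to one another, and making a $2$-category injective enlarges it. It is broken by Lemma \ref{strictify}: the size of the strictification of a pseudofunctor $X\to\Cat$ is controlled by the hom-categories of $X$ and its number of equivalence classes, however many objects $X$ has.

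\subsection{Main results}

Say that a $\Gr$-category $\fK$ \emph{realises} a weight $W:\fA\to\Gr$ if, whenever a $\Gr$-functor $F:\fA\to\fK$ has a $W$-weighted trilimit, the enriched limit $\{W,F\}$ exists and is such a trilimit. Call a set of weights \emph{strictifiable} if every small tricategory is triequivalent to a $\Gr$-category realising all of its members.

\begin{enumerate}
\item Section \ref{section injectives} constructs injective replacements of presheaves.
\item Section \ref{section coherence} introduces \emph{admissible} weights. By Proposition \ref{admissible examples} they include the projective cofibrant, flexible and semiflexible weights on arbitrary shapes, and all weights whose enriched limits are always trilimits. Our main result is Theorem \ref{main}:
\begin{quote}
\emph{Every set of admissible weights is strictifiable.}
\end{quote}
The resulting $\Gr$-category is small, and an enriched limit with one of the given weights exists in it exactly when the trilimit does.
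\item Theorem \ref{morphisms} shows that a trihomomorphism preserving these trilimits is modelled by a $\Gr$-functor preserving the enriched limits.
\item Section \ref{section examples} examines sharpness.
\begin{itemize}
\item Sets of weights cannot be replaced by proper classes if homs are to stay small (Proposition \ref{size}).
\item A weight which can be added to every set of admissible weights is homotopically flat (Proposition \ref{flat necessary}).
\item A conical weight can be added if and only if it is already admissible (Theorem \ref{conical}). In particular towers cannot be added, although their weight is homotopically flat.
\end{itemize}
\end{enumerate}

\begin{remark}
Theorem 4.3.7 of \cite{Miranda} identifies flexible weights with projective cofibrant ones. Without cofibrancy assumptions on the values and the shape these notions differ (Example \ref{powers}), and we treat both. The proof of Theorem 5.1.7 of \cite{Miranda} forms enriched limits of such presheaves, and so meets the closure problem described above. We use neither theorem. The results of \cite{Miranda} that we do use are stated in Section \ref{section background}.
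\end{remark}

\begin{remark}
A \emph{weight} is a $\Gr$-functor $W:\fA\to\Gr$ with $\fA$ small. Trilimits weighted by $W$ are those weighted by its composite with the inclusion $\Gr\to\Bicat$. The \emph{size} of a $2$-category or $\Gr$-category is the cardinality of its set of top-dimensional cells, and a weight has size at most $\nu$ if its shape and all its values do. We work with limits throughout, and the results for colimits follow by passing to opposites.
\end{remark}

\section{Background}\label{section background}

\subsection{The monoidal model category $\Gr$}

We write $[X,Y]$ for the internal hom of $\Gr$, consisting of $2$-functors, pseudonatural transformations and modifications. It is a full sub-$2$-category of $\Bicat(X,Y)$. We use Lack's model structure, in which the weak equivalences are the biequivalences, all objects are fibrant, and the cofibrant objects are those with free underlying category. For small $\fA$, the functor $\Gr$-category $[\fA,\Gr]$ has the enriched projective model structure. Its hom-$2$-categories are the weighted limits $\{W,G\}$. Weighted colimits are written $W\cdot G$, and cofibrant replacements are denoted by $Q$.

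\begin{proposition}\label{basics}
\hspace{1mm}
\begin{enumerate}
\item The comparison $X\otimes Y\to X\times Y$ is a biequivalence.
\item If $X$ is cofibrant then the inclusion $[X,Y]\to\Bicat(X,Y)$ is a biequivalence.
\item If $U$ is projective cofibrant then $\{U,-\}$ preserves trivial fibrations and sends pointwise biequivalences to biequivalences. Each $\{-,G\}$ sends pointwise biequivalences between projective cofibrant weights to biequivalences.
\item A $2$-functor $f:X\to X'$ is a biequivalence if $\Bicat(f,Y)$ is one for $Y=X$ and $Y=X'$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite{BourkeGurski} for part (1), and \cite{Lack2002,Lack2004} for part (2) and the model structure. Part (3) holds in any enriched model category with all objects fibrant; for the projective model structure see Section 24 of \cite{Shulman}. Part (4) is the Yoneda lemma in the category of bicategories and equivalence classes of pseudofunctors.
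\end{proof}

\subsection{Strictification and flexibility}

\begin{proposition}\label{strictification}
\hspace{1mm}
\begin{enumerate}
\item Every small tricategory is triequivalent to a cofibrant $\Gr$-category, and every trihomomorphism from a cofibrant $\Gr$-category to a $\Gr$-category is equivalent to a $\Gr$-functor.
\item Cofibrant $\Gr$-categories are hom-wise cofibrant. Projective cofibrant weights on hom-wise cofibrant shapes are pointwise cofibrant.
\item Pointwise biequivalences in $\Tricat(\fA,\Bicat)$ are internal biequivalences. Restriction along a triequivalence $\fA'\to\fA$ induces biequivalences on the homs of $\Tricat(\fA,\Bicat)$.
\item Each weight $W$ has a classifier $LW$, such that $\{LW,G\}$ is isomorphic to the $2$-category of trinatural transformations $W\to G$ whose components are $2$-functors. The counit $LW\to W$ is a pointwise biequivalence.
\item If $W$ is pointwise cofibrant then $\{LW,G\}\to\Tricat(\fA,\Bicat)(W,G)$ is a biequivalence.
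\end{enumerate}
\end{proposition}

\begin{proof}
These results build on \cite{Buhne,Campbell,Gurski,Lack2011}, and we give their locations in \cite{Miranda}. Part (1) is in Proposition 2.2.2, and part (2) combines Propositions 2.2.3 and 4.3.3. For part (3) see Lemma 2.3.1 and Corollary 3.2.4. Parts (4) and (5) are Lemmas 4.2.2 and 4.2.3.
\end{proof}

\begin{definition}
A weight $W$ is \emph{flexible} if the counit $LW\to W$ has a section in $[\fA,\Gr]$, as in Definition 4.3.1 of \cite{Miranda}. It is \emph{semiflexible} if the counit has a section up to equivalence. A weight is \emph{cellular} if it is obtained from $\varnothing$ by a transfinite composite of pushouts of maps
\[ i\otimes C\otimes\fA(A,-), \]
where $i$ is a cofibration between cofibrant $2$-categories and $C$ is an arbitrary $2$-category.
\end{definition}

\begin{lemma}\label{L cellular}
The weight $LW$ is cellular. If $\fA$ is hom-wise cofibrant and $W$ is pointwise cofibrant then $LW$ is projective cofibrant.
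\end{lemma}

\begin{proof}
Let $TW=\sum_A WA\otimes\fA(A,-)$. Each $T^nW$ with $n\geq1$ is a coproduct of weights $C\otimes\fA(A,-)$, where $C$ is a tensor product of a value of $W$ with homs of $\fA$. The weight $LW$ is the codescent object of these; see Chapter 14 of \cite{Gurski} or Section 4.3 of \cite{Miranda}. It is formed from $TW$ by adjoining an adjoint equivalence, adjoining invertible perturbations, and imposing equations between perturbations.

Each of these steps is a pushout of some $i\otimes T^nW$. Here $i$ respectively adjoins an adjoint equivalence between two objects, adjoins an invertible $2$-cell between parallel $1$-cells, or identifies parallel $2$-cells. All three are cofibrations between cofibrant $2$-categories. Under the extra hypotheses every $C$ is cofibrant, so the attaching maps are pushed out along projective cofibrations.
\end{proof}

\section{Injective $2$-categories and presheaves}\label{section injectives}

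\noindent Subsection \ref{subsection strictify} shows that a suitable small piece of $\Cat$ is injective for a proper class of $2$-categories. Subsection \ref{subsection replacement} uses it as a dualising object.

\subsection{Strictifying pseudofunctors into categories}\label{subsection strictify}

\begin{definition}
A $2$-category $Y$ is \emph{injective for} $X$ if every pseudofunctor $X\to Y$ is pseudonaturally equivalent to a $2$-functor. It is \emph{$\nu$-injective} if it is injective for every $2$-category of size at most $\nu$.
\end{definition}

\noindent Thus $Y$ is injective for $X$ exactly when $[X,Y]\to\Bicat(X,Y)$ is a biequivalence. By Proposition \ref{basics} part (2), this holds exactly when $[X,Y]\to[QX,Y]$ is a biequivalence. If $Y$ is injective for both $X$ and $X'$, then $[f,Y]$ is a biequivalence for every biequivalence $f:X\to X'$.

\begin{notation}\label{cardinals}
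Given an infinite cardinal $\nu$, fix a strong limit cardinal $\lambda$ of cofinality greater than $2^\nu$, such as $\beth_{(2^\nu)^+}$. Sums and products of at most $2^\nu$ cardinals below $\lambda$ are then below $\lambda$. Let $\CC$ be the full sub-$2$-category of $\Cat$ on the categories whose sets of objects and of morphisms are cardinals below $\lambda$. Let $\CC_0\subseteq\CC$ be the full sub-$2$-category where these cardinals are at most $\nu$. Then $\CC$ is small, and $\CC_0$ has size at most $2^\nu$.
\end{notation}

\begin{definition}
A $2$-category is \emph{narrow} if it has at most $\nu$ equivalence classes of objects and each of its hom-categories has fewer than $\lambda$ morphisms. It is \emph{bounded} if it admits a $2$-functor which is a biequivalence to a narrow $2$-category.
\end{definition}

\noindent Note that the number of objects is unrestricted. If $X$ is bounded and $C$ has size at most $\nu$, then $C\otimes X$ and $QC\otimes X$ are bounded, by Proposition \ref{basics} part (1).

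The construction in the next proof is the classical Yoneda strictification (compare \cite{PowerGeneral}). What we need from it is the estimate.

\begin{lemma}\label{strictify}
The $2$-category $\CC$ is injective for every bounded $2$-category.
\end{lemma}

\begin{proof}
If a $2$-functor $X\to X'$ is a biequivalence, then every pseudofunctor out of $X$ factors through it up to equivalence. So it suffices to consider a pseudofunctor $P:X\to\CC$ with $X$ narrow. Choose a full sub-$2$-category $X_0\subseteq X$ with at most $\nu$ objects which meets every equivalence class. It has size less than $\lambda$. Put
\[ P'(x)=\Bicat(X_0,\Cat)\big(X(x,-)|_{X_0},\,P|_{X_0}\big). \]
This is a strict $2$-functor of $x$, since $\Bicat(X_0,\Cat)$ is a $2$-category and $x\mapsto X(x,-)|_{X_0}$ is a $2$-functor. The inclusion $X_0\to X$ is a biequivalence, so the bicategorical Yoneda lemma gives a pseudonatural equivalence $P\to P'$.

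For fixed $x$, a single infinite cardinal $\mu<\lambda$ bounds the size of $X_0$ and the number of morphisms of all the categories $X(x,x_0)$ and $Px_0$ with $x_0\in X_0$. So $P'(x)$ has at most $2^\mu<\lambda$ morphisms. Hence $P'$ is isomorphic to a $2$-functor into $\CC$.
\end{proof}

\begin{lemma}\label{double dual}
If $Y$ has size at most $\nu$ then the evaluation $2$-functor $\mathrm{ev}:Y\to[[Y,\CC_0],\CC]$ is locally an equivalence.
\end{lemma}

\begin{proof}
Up to isomorphism, $Y(y,-)$ is an object of $[Y,\CC_0]$. By the Yoneda lemma, $\mathrm{ev}_y$ is pseudonaturally equivalent to the $2$-functor represented by this object. By the Yoneda lemma again, $\alpha\mapsto\alpha_{Y(y,-)}(1_y)$ is an equivalence from the category of pseudonatural transformations $\mathrm{ev}_y\to\mathrm{ev}_{y'}$ to $Y(y,y')$. Its composite with the action of $\mathrm{ev}$ on $Y(y,y')$ is the identity.
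\end{proof}

\subsection{Injective replacement}\label{subsection replacement}

Let $\fB$ be a $\Gr$-category of size at most $\nu$. Write $\PB=[\fB^\op,\Gr]$, and let $\fY:\fB\to\PB$ be the Yoneda embedding. A presheaf is called narrow or bounded if all its values are. In particular representables are narrow.

\begin{definition}
A presheaf $R\in\PB$ is \emph{injective} if $\PB(-,R)$ sends pointwise biequivalences between bounded presheaves to biequivalences.
\end{definition}

\begin{lemma}\label{homs injective}
If $R$ is injective and $N$ is bounded then $\PB(N,R)$ is $\nu$-injective. In particular, the values of $R$ are $\nu$-injective.
\end{lemma}

\begin{proof}
Let $C$ have size at most $\nu$. The map $[C,\PB(N,R)]\to[QC,\PB(N,R)]$ is obtained by applying $\PB(-,R)$ to $QC\otimes N\to C\otimes N$, which is a pointwise biequivalence between bounded presheaves. For the last claim take $N$ representable.
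\end{proof}

\begin{proposition}\label{replacement}
Let $\fD$ be a hom-wise cofibrant $\Gr$-category of size at most $\nu$. Let $P:\fD\to\PB$ be a $\Gr$-functor such that each $P_D(B)$ has size at most $\nu$. Then there are a $\Gr$-functor $R:\fD\to\PB$ and a $\Gr$-natural transformation $\eta:P\to R$ such that each $R_D$ is narrow and injective, and each $\eta_D$ is a pointwise biequivalence.
\end{proposition}

\begin{proof}
The assignment $(B,D)\mapsto[P_D(B),\CC_0]$ is a $\Gr$-functor on $\fB\otimes\fD^\op$ with values of size at most $2^\nu$. The small object argument gives it a projective cofibrant replacement $H$ whose values again have size at most $2^\nu$. Each $H(-,D)$ is projective cofibrant in $[\fB,\Gr]$. Indeed, evaluation at $D$ preserves colimits, and it sends a generating cofibration $i\otimes\fB(B_0,-)\otimes\fD(-,D_0)$ to $i\otimes\fB(B_0,-)\otimes\fD(D,D_0)$. This is a cofibration because $\fD(D,D_0)$ is cofibrant.

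Put $S_D(B)=[H(B,D),\CC]$, and consider the $\Gr$-natural composite
\[ \eta:P_D(B)\xrightarrow{\ \mathrm{ev}\ }[[P_D(B),\CC_0],\CC]\longrightarrow S_D(B). \]
The first map is locally an equivalence by Lemma \ref{double dual}. So is the second, since it is restriction along a biequivalence and both sides are full in the corresponding homs of $\Bicat$.

Let $R_D(B)\subseteq S_D(B)$ be the full sub-$2$-category on the objects equivalent to one in the image of $\eta$. The $1$-cells of $\fB$ and $\fD$ act by $2$-functors commuting with $\eta$, so they preserve these full sub-$2$-categories. Thus $R$ is a sub-$\Gr$-functor of $S$, and $\eta:P_D(B)\to R_D(B)$ is a biequivalence.

It follows that $R_D(B)$ has at most $\nu$ equivalence classes of objects. A pseudonatural transformation or modification between two given $2$-functors $H(B,D)\to\CC$ consists of at most $2^\nu$ functors and natural transformations between specified objects of $\CC$. So there are fewer than $\lambda$ of them, and $R_D$ is narrow.

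Now let $w:N'\to N$ be a pointwise biequivalence between bounded presheaves. The symmetry of $\Gr$ gives an isomorphism, natural in $N$,
\[ \PB(N,S_D)\cong\{H(-,D),[N-,\CC]\}. \]
By Lemma \ref{strictify}, $[w-,\CC]$ is a pointwise biequivalence. So $\PB(w,S_D)$ is a biequivalence by Proposition \ref{basics} part (3).

Finally, $\PB(N,R_D)$ is the full sub-$2$-category of $\PB(N,S_D)$ on the maps landing in $R_D$, and it is closed under equivalence. The same holds for $N'$. Since $w$ is pointwise biessentially surjective, a map $t:N\to S_D$ lands in $R_D$ if and only if $tw$ does. Hence $\PB(w,S_D)$ restricts to a biequivalence $\PB(w,R_D)$.
\end{proof}

\begin{corollary}\label{cofibrant flat}
If $U$ is a projective cofibrant weight then $U\cdot-:[\fA^\op,\Gr]\to\Gr$ sends pointwise biequivalences to biequivalences.
\end{corollary}

\begin{proof}
Let $f:G\to G'$ be a pointwise biequivalence. Choose $\nu$ bounding the sizes of $U\cdot G$, $U\cdot G'$ and the values of $G$ and $G'$. Let $Y$ be either of these two colimits. By Proposition \ref{replacement} and Lemma \ref{homs injective}, with $\fB=\fD=\mathbf{1}$, the $2$-category $Y$ is biequivalent to a $\nu$-injective $2$-category $D$. Then $[f-,D]$ is a pointwise biequivalence, so $[U\cdot f,D]\cong\{U,[f-,D]\}$ is a biequivalence. Hence $\Bicat(U\cdot f,Y)$ is a biequivalence, and Proposition \ref{basics} part (4) applies.
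\end{proof}

\section{The coherence theorem}\label{section coherence}

\noindent Subsection \ref{subsection trilimits} identifies trilimits on arbitrary shapes with the homotopy weighted limits of \cite{LackRosicky}. Subsection \ref{subsection admissible} describes the weights to which our theorem applies. The theorem is proved in Subsection \ref{subsection main}, and extended to trihomomorphisms in Subsection \ref{subsection morphisms}.

\subsection{Trilimits on arbitrary shapes}\label{subsection trilimits}

For hom-wise cofibrant shapes, the following comparison is essentially in \cite{Campbell} and \cite{Miranda}.

\begin{proposition}\label{derived}
For $W,G:\fA\to\Gr$ there is a chain of biequivalences between $\{QW,G\}$ and $\Tricat(\fA,\Bicat)(W,G)$. It is trinatural in $G\in[\fA,\Gr]$ and compatible with the canonical maps from $\{W,G\}$.
\end{proposition}

\begin{proof}
Let $u:\fA'\to\fA$ be a cofibrant replacement which is bijective on objects \cite{Lack2011}. Let $U\to Wu$ be a projective cofibrant replacement, so that $U$ is pointwise cofibrant. Writing $u_!$ for left Kan extension, we have
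\begin{align*}
\Tricat(\fA,\Bicat)(W,G)&\sim\Tricat(\fA',\Bicat)(U,Gu)&&\text{Proposition \ref{strictification} part (3)}\\
&\sim\{LU,Gu\}&&\text{Proposition \ref{strictification} part (5)}\\
&\sim\{U,Gu\}&&\text{Lemma \ref{L cellular}, Proposition \ref{basics} part (3)}\\
&\cong\{u_!U,G\}.
\end{align*}
Each step is given by restriction or inclusion, which gives the naturality and compatibility. The weight $u_!U$ is projective cofibrant. The unit $U\to(u_!U)u$ has components $U\cdot\fA'(-,A)\to U\cdot\fA(u-,uA)$, which are biequivalences by Corollary \ref{cofibrant flat}. So $u_!U\to W$ is a cofibrant replacement of $W$.
\end{proof}

\begin{corollary}\label{criterion}
Let $F:\fA\to\fK$ be a $\Gr$-functor.
\begin{enumerate}
\item An object $V$ is a $W$-weighted trilimit of $F$ if and only if there is a $\Gr$-natural cone $QW\to\fK(V,F-)$ inducing biequivalences $\fK(X,V)\to\{QW,\fK(X,F-)\}$ for all $X\in\fK$.
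\item If $\{W,F\}$ exists, then its cone exhibits it as a trilimit if and only if the comparison $\{W,\fK(X,F-)\}\to\{QW,\fK(X,F-)\}$ is a biequivalence for all $X\in\fK$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Proposition \ref{derived} with the tricategorical Yoneda lemma \cite[Theorem 2.12]{Buhne}.
\end{proof}

\subsection{Admissible weights}\label{subsection admissible}

\begin{definition}
A weight $W:\fA\to\Gr$ is \emph{$\nu$-admissible} if $\{W,G\}\to\{QW,G\}$ is a biequivalence for every $G:\fA\to\Gr$ with $\nu$-injective values. It is \emph{admissible} if it is $\nu$-admissible for some infinite cardinal $\nu$, and hence for all larger ones.
\end{definition}

\begin{proposition}\label{admissible examples}
The following weights are admissible, whatever their shape.
\begin{enumerate}
\item Any $W$ for which all enriched $W$-weighted limits in $\Gr$ are trilimits.
\item Any $W$ admitting maps $s:W\to U$ and $r:U\to W$, where $U$ is cellular and $rs$ is equivalent to $1_W$ in the $2$-category $\{W,W\}$.
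\item Any projective cofibrant, flexible or semiflexible weight.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Corollary \ref{criterion} part (2), with $\fK=\Gr$ and $X=\mathbf{1}$. Part (3) follows from part (2) and Lemma \ref{L cellular}, since projective cofibrant weights are retracts of cellular ones.

For part (2), let $\nu$ be an infinite cardinal bounding the sizes of the $2$-categories $C$ in a cell structure for $U$. Let $f:G\to G'$ be a pointwise biequivalence between diagrams with $\nu$-injective values. For each such $C$ the map $[C,f_A]$ is a biequivalence, because $[QC,f_A]$ is. Hence so is $[I,[C,f_A]]$ for every cofibrant $I$.

The $2$-category $\{U,G\}$ is the limit of a continuous tower whose steps are pullbacks of the fibrations $[i,[C,GA]]$, and likewise for $G'$. All objects are fibrant, so such pullbacks and towers are invariant under weak equivalence. Thus $\{U,f\}$ is a biequivalence. Pseudonaturally equivalent $2$-functors become equal in the homotopy category of $\Gr$, so there $\{W,f\}$ is a retract of $\{U,f\}$. Therefore $\{W,f\}$ is a biequivalence.

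Now let $G$ be any diagram with $\nu$-injective values. Apply Proposition \ref{replacement} with $\fB=\fA^\op$, $\fD=\mathbf{1}$, and a cardinal $\nu'\geq\nu$ bounding the sizes of $W$, $QW$ and $G$. This gives a pointwise biequivalence $G\to R$ with $R$ injective, and $R$ has $\nu$-injective values by Lemma \ref{homs injective}. The map $\{W,G\}\to\{W,R\}$ is a biequivalence by the above. So is $\{W,R\}\to\{QW,R\}$ by injectivity, and so is $\{QW,G\}\to\{QW,R\}$ by cofibrancy. The claim follows by two-out-of-three.
\end{proof}

\subsection{Coherence for tricategories}\label{subsection main}

Let $\fB$ be a hom-wise cofibrant $\Gr$-category of size at most $\nu$.

\begin{definition}
Let $\fK(\fB)$ be the full sub-$\Gr$-category of $\PB$ on the narrow injective presheaves which receive a pointwise biequivalence from a representable.
\end{definition}

\noindent Proposition \ref{replacement}, with $\fD=\fB$ and $P=\fY$, provides a $\Gr$-functor $E:\fB\to\fK(\fB)$ and a $\Gr$-natural transformation $\eta:\fY\to E$ whose components are pointwise biequivalences.

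\begin{lemma}\label{triequivalence}
For any such pair $(E,\eta)$, the $\Gr$-functor $E$ is a triequivalence.
\end{lemma}

\begin{proof}
By naturality, the composite
\[ \fB(B,B')\xrightarrow{\ E\ }\PB(EB,EB')\xrightarrow{\ \eta_B^*\ }\PB(\fY B,EB')\cong(EB')(B) \]
is a component of $\eta_{B'}$, and so is a biequivalence. The map $\eta_B^*$ is a biequivalence since $EB'$ is injective. Hence $E$ is locally a biequivalence.

Let $R\in\fK(\fB)$, with a pointwise biequivalence $r:\fY B\to R$. Since $R$ is injective, there is a map $e:EB\to R$ with $e\eta_B$ equivalent to $r$. Then $e$ is a pointwise biequivalence between narrow presheaves, so $\PB(e,R')$ is a biequivalence for every $R'\in\fK(\fB)$. Taking $R'=EB$ gives a map $e'$ with $e'e\simeq1$. Taking $R'=R$ then gives $ee'\simeq1$. So $e$ is an internal biequivalence.
\end{proof}

\begin{proposition}\label{closure}
Let $W:\fA\to\Gr$ be $\nu$-admissible of size at most $\nu$, and let $F:\fA\to\fK(\fB)$ be a $\Gr$-functor.
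\begin{enumerate}
\item If $\{W,F\}$ exists in $\fK(\fB)$ then it is a trilimit.
\item If $F$ has a $W$-weighted trilimit in $\fK(\fB)$, then the limit $\{W,F\}$ formed pointwise in $\PB$ lies in $\fK(\fB)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The homs of $\fK(\fB)$ are $\nu$-injective by Lemma \ref{homs injective}. So part (1) follows from Corollary \ref{criterion} part (2).

For part (2), form $Z=\{W,F\}$ and $Z'=\{QW,F\}$ in $\PB$, and let $q:Z\to Z'$ be the comparison. For a bounded presheaf $N$, the diagram $\PB(N,F-)$ has $\nu$-injective values. Hence
\begin{equation}\label{comparison}
\PB(N,q):\{W,\PB(N,F-)\}\longrightarrow\{QW,\PB(N,F-)\}
\end{equation}
is a biequivalence. The presheaf $Z'$ is injective by Proposition \ref{basics} part (3), so \eqref{comparison} shows that $Z$ is injective. Taking $N$ representable shows that $q$ is a pointwise biequivalence.

By Corollary \ref{criterion} part (1), the trilimit is an object $V\in\fK(\fB)$ with a map $v:V\to Z'$ such that $\PB(X,v)$ is a biequivalence for all $X\in\fK(\fB)$. Take $X=EB$ and restrict along $\eta_B$. As $V$ and $Z'$ are both injective, $\PB(\fY B,v)$ is a biequivalence. Thus $v$ is a pointwise biequivalence.

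Choose a pointwise biequivalence $r:\fY B_0\to V$. By \eqref{comparison} there is a map $z:\fY B_0\to Z$ with $qz$ equivalent to $vr$. Then $z$ is a pointwise biequivalence by two-out-of-three.

It remains to see that $Z$ is narrow. Because of $z$, each $Z(B)$ has at most $\nu$ equivalence classes of objects. Fix two objects of $Z(B)=\{W,(F-)(B)\}$. A $1$-cell or $2$-cell between them is determined by at most $\nu$ cells, each lying in a specified hom-category of some $(FA)(B)$. These hom-categories have fewer than $\lambda$ morphisms, so there are fewer than $\lambda$ choices in all.
\end{proof}

\begin{theorem}\label{main}
Let $\fB$ be a small tricategory and let $\Phi$ be a set of admissible weights. Then there is a triequivalence $\fB\to\overline{\fB}$, where $\overline{\fB}$ is a small $\Gr$-category with the following property. For every $W:\fA\to\Gr$ in $\Phi$ and every $\Gr$-functor $F:\fA\to\overline{\fB}$,
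\begin{enumerate}
\item the enriched limit $\{W,F\}$ exists if and only if the $W$-weighted trilimit of $F$ exists, and
\item in that case $\{W,F\}$ is the trilimit.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{strictification} parts (1) and (2), we may assume that $\fB$ is a hom-wise cofibrant $\Gr$-category. Choose $\nu$ such that $\fB$ has size at most $\nu$ and every member of $\Phi$ is $\nu$-admissible of size at most $\nu$. By Lemma \ref{triequivalence} and Proposition \ref{closure}, the locally small $\Gr$-category $\fK(\fB)$ has all the required properties except smallness.

Start with the full image of $E$. Adjoin one limit $\{W,F\}$ for each $W\in\Phi$ and each diagram $F$ in the current stage whose limit exists in $\fK(\fB)$. Repeat this $\nu^+$ times, and let $\overline{\fB}$ be the resulting small full sub-$\Gr$-category. Its inclusion into $\fK(\fB)$ is a triequivalence, and its homs are $\nu$-injective. A diagram with at most $\nu$ objects lies in some stage, so $\overline{\fB}$ is closed under the limits in question.
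\end{proof}

\begin{corollary}
Let $\Phi$ be a set of semiflexible weights on arbitrary shapes. A small tricategory has all trilimits weighted by members of $\Phi$ if and only if it is triequivalent to a small $\Gr$-category in which all enriched limits weighted by members of $\Phi$ exist and are trilimits.
\end{corollary}

\begin{proof}
The forward implication follows from Theorem \ref{main} and Proposition \ref{admissible examples}. For the converse we construct the trilimit of a general trihomomorphism $F:\fA\to\fB$, under the convention of Remark \ref{diagrams} below. With that convention the diagrams in question are those equivalent to $\Gr$-functors, for which the claim is the hypothesis.
\end{proof}

\begin{remark}\label{diagrams}
On a shape which is not cofibrant, a trihomomorphism need not be equivalent to a $\Gr$-functor. In the converse implication of the corollary, ``all trilimits'' therefore refers to the diagrams which become equivalent to $\Gr$-functors in the given $\Gr$-category. On cofibrant shapes this is no restriction, by Proposition \ref{strictification} part (1). The forward implication needs no such convention.

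Taking $\Phi$ to be the finite flexible weights on hom-wise cofibrant shapes recovers Theorem 5.1.7 of \cite{Miranda}. Here, as in the proof given there, having finite trilimits is understood to include having the trilimits for these weights.
\end{remark}

\subsection{Coherence for trihomomorphisms}\label{subsection morphisms}

\begin{theorem}\label{morphisms}
Let $\Phi$ be a set of admissible weights. Let $G:\fB\to\fC$ be a trihomomorphism between small tricategories which preserves all existing trilimits weighted by members of $\Phi$. Then there are
\begin{itemize}
\item triequivalences $E_\fB:\fB\to\overline{\fB}$ and $E_\fC:\fC\to\overline{\fC}$ to locally small $\Gr$-categories satisfying (1) and (2) of Theorem \ref{main}, and
\item a $\Gr$-functor $\overline{G}:\overline{\fB}\to\overline{\fC}$ preserving all enriched limits weighted by members of $\Phi$,
\end{itemize}
such that $E_\fC G$ and $\overline{G}E_\fB$ are related by a trinatural transformation whose components are internal biequivalences.
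\end{theorem}

\begin{proof}
We may assume that $G$ is a $\Gr$-functor between cofibrant $\Gr$-categories. Let $\fE$ be its collage. This is the disjoint union of $\fB$ and $\fC$, with further homs $\fE(C,B)=\fC(C,GB)$ and $\fE(B,C)=\varnothing$. It is hom-wise cofibrant. Choose $\nu$ for $\fE$ and $\Phi$ as before, and form $E:\fE\to\fK(\fE)$.

Let $\overline{\fB}\subseteq\fK(\fE)$ consist of the presheaves receiving a pointwise biequivalence from some $\fE(-,B)$ with $B\in\fB$. It is closed under internal biequivalence. By the proof of Lemma \ref{triequivalence}, $E$ restricts to a triequivalence $E_\fB:\fB\to\overline{\fB}$. The hypothesis on $G$ says exactly that the inclusion $\fB\to\fE$ preserves trilimits weighted by members of $\Phi$, so the same is true of $\overline{\fB}\to\fK(\fE)$. By Proposition \ref{closure}, $\overline{\fB}$ satisfies (1) and (2) of Theorem \ref{main}, and its limits with these weights are pointwise.

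Restriction $\rho:[\fE^\op,\Gr]\to[\fC^\op,\Gr]$ has an enriched left adjoint, namely extension by $\varnothing$. This preserves boundedness and pointwise biequivalences, so $\rho$ preserves injectivity. It also preserves narrowness, pointwise biequivalences and pointwise limits. It sends $\fE(-,B)$ to $\fC(-,GB)$ and $\fE(-,C)$ to $\fC(-,C)$. Hence it maps $\fK(\fE)$ into $\overline{\fC}:=\fK(\fC)$.

Let $\overline{G}$ be the restriction of $\rho$ to $\overline{\fB}$, and let $E_\fC=\rho E|_{\fC}$. The latter is a triequivalence by Lemma \ref{triequivalence}. The identities of $\fC$ give $1$-cells $GB\to B$ in $\fE$, which are $\Gr$-natural in $B$. Their images under $\rho E$ are pointwise biequivalences $E_\fC GB\to\overline{G}E_\fB B$. These are internal biequivalences in $\fK(\fC)$, as in the proof of Lemma \ref{triequivalence}.
\end{proof}

\section{Examples and counterexamples}\label{section examples}

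\noindent Subsection \ref{subsection powers} uses powers to obtain two general restrictions on any improvement of Theorem \ref{main}. Subsection \ref{subsection conical} settles the case of conical limits. We write $\Sigma\Gamma$ for a group $\Gamma$ viewed as a one-object, locally discrete $2$-category. For an abelian group $M$, we write $\Sigma^2M$ for the $2$-category with one object, one $1$-cell, and $M$ as its $2$-cells.

\subsection{Powers and homotopical flatness}\label{subsection powers}

\begin{example}\label{powers}
A weight on the terminal shape is a $2$-category $C$, and its limits are powers. Here $TC=C$, and the universal map $TC\to LC$ is a section of the counit. So every such weight is flexible, while only the cofibrant $C$ are projective cofibrant.

Powers need not be trilimits. Pseudofunctors $\Sigma\Gamma\to\Sigma^2M$ are classified up to equivalence by $H^2(\Gamma,M)$, whereas there is only one such $2$-functor (compare \cite{LackBicat}). So the power of $\Sigma^2(\mathbb{Z}/2)$ by $\Sigma(\mathbb{Z}/2)$ in $\Gr$ is not a trilimit. In the $\Gr$-categories of Theorem \ref{main}, powers by any prescribed set of $2$-categories are trilimits.
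\end{example}

\begin{proposition}\label{size}
No locally small $\Gr$-category triequivalent to $\Bicat$ realises the powers by all small $2$-categories.
\end{proposition}

\begin{proof}
Suppose that $\fK$ does, and let $D$ be its hom-$2$-category from an object corresponding to $\mathbf{1}$ to one corresponding to $\Sigma^2(\mathbb{Z}/2)$. Then $D$ is small and biequivalent to $\Sigma^2(\mathbb{Z}/2)$. By Corollary \ref{criterion} part (2), it is injective for every small $2$-category.

Let $\Gamma=\mathrm{PSL}_2(\mathbb{F})$, where $\mathbb{F}$ is an algebraically closed field of characteristic zero whose cardinality exceeds the size of $D$. As $\Gamma$ is simple, every $2$-functor $\Sigma\Gamma\to D$ is constant. But the central extension $\mathrm{SL}_2(\mathbb{F})\to\Gamma$ does not split. Its class in $H^2(\Gamma,\mathbb{Z}/2)$ gives a pseudofunctor $\Sigma\Gamma\to D$ which is not equivalent to a constant one. This contradicts injectivity.
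\end{proof}

\begin{definition}
A weight $W$ is \emph{compatible} if $\Phi\cup\{W\}$ is strictifiable for every set $\Phi$ of admissible weights. It is \emph{homotopically flat} if $W\cdot-:[\fA^\op,\Gr]\to\Gr$ sends pointwise biequivalences to biequivalences.
\end{definition}

\noindent Admissible weights are compatible, by Theorem \ref{main}.

\begin{proposition}\label{flat necessary}
Every compatible weight is homotopically flat.
\end{proposition}

\begin{proof}
By Corollary \ref{cofibrant flat} it suffices to show that $f:QW\cdot G\to W\cdot G$ is a biequivalence for each $G$. Let $\nu$ bound the sizes of $W$, $G$ and these two colimits. Let $\Phi$ consist of the powers by $2$-categories of size at most $\nu$. Since $\Bicat$ has small trilimits \cite[Proposition 5.1.4]{Miranda}, it has a small full sub-tricategory which contains $\mathbf{1}$ and the two colimits, and is closed under trilimits weighted by members of $\Phi\cup\{W\}$. Let $\fK$ be a triequivalent $\Gr$-category realising these weights.

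Let $X\in\fK$ correspond to $\mathbf{1}$, let $Y\in\fK$ correspond to either colimit, and put $D=\fK(X,Y)$. Since powers are realised, $D$ is $\nu$-injective. The powers $FA=Y^{GA}$ form a $\Gr$-functor $\fA\to\fK$ with $\fK(X,F-)\cong[G-,D]$. Since $W$ is realised, Corollary \ref{criterion} part (2) says that $[f,D]$ is a biequivalence. Hence so is $\Bicat(f,D)$, and Proposition \ref{basics} part (4) applies.
\end{proof}

\subsection{Conical limits}\label{subsection conical}

Let $\Delta_J:J\to\Gr$ be the weight constant at $\mathbf{1}$ on a small category $J$.

\begin{theorem}\label{conical}
The following are equivalent.
\begin{enumerate}
\item Each connected component of $J$ admits a cone over its identity functor.
\item $\Delta_J$ is projective cofibrant.
\item $\Delta_J$ is admissible.
\item $\Delta_J$ is compatible.
\end{enumerate}
\end{theorem}

\noindent Condition (1) is the one in Laudal's characterisation of the categories over which limits of abelian groups are exact \cite{Laudal}, and the last part of our proof is a variant of the combinatorial argument behind that result. We first describe two admissible weights.

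A category is \emph{chaotic} if it has exactly one morphism between any two objects, and we view it as a locally discrete $2$-category. If $G$ has chaotic values, then $\{W,G\}$ is the chaotic category on the set of natural transformations $\operatorname{ob}W\to\operatorname{ob}G$.

Let $\fK$ be a $\Gr$-category with an enriched terminal object $1$. A \emph{point} of $Z\in\fK$ is a $1$-cell $1\to Z$. We call $Z$ \emph{chaotic} if each $\fK(X,Z)$ is a non-empty chaotic category. By Corollary \ref{criterion} part (1), any diagram of chaotic objects has trilimit $1$, for any weight.

\begin{example}[Pointed equalisers]\label{equalisers}
Let $\fA_0$ be the category with a zero object $t$, two further objects $a$ and $a'$, and two arrows $f,g:a\to a'$ besides identities and zero maps. Let $\fA$ be the $2$-category with underlying category $\fA_0$ and chaotic hom-categories. Let $W_{\mathrm{eq}}(x)$ be the chaotic category on the coequaliser of $\fA_0(a',x)\rightrightarrows\fA_0(a,x)$.

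The representable $\fA(t,-)$ is the terminal weight, so there are maps $W_{\mathrm{eq}}\to\fA(t,-)\to W_{\mathrm{eq}}$. Their composite is isomorphic to the identity, because $W_{\mathrm{eq}}$ has chaotic values. So $W_{\mathrm{eq}}$ is admissible by Proposition \ref{admissible examples} part (2). It is not flexible, since $\operatorname{ob}W_{\mathrm{eq}}$ is not a retract of a coproduct of representables on $\fA_0$, while $\operatorname{ob}LW_{\mathrm{eq}}$ is such a coproduct.

Suppose that $\fK$ realises $W_{\mathrm{eq}}$. A parallel pair between chaotic objects which agrees on some point determines a $\Gr$-functor $\fA\to\fK$ with $t\mapsto1$. Its limit exists, is the equaliser of the pair, and is chaotic.
\end{example}

\begin{example}[Trivialised loops]\label{loops}
Let $D$ be the $2$-category freely generated by an object, an endomorphism $p$ and an invertible $2$-cell $\theta:1\Rightarrow p$. The $2$-functor $\mathbf{1}\to D$ is a trivial cofibration. Regard it as a weight $W_{\mathrm{loop}}$ on the arrow category $\{0\to1\}$. This weight receives a trivial cofibration from the representable at $0$. So it is projective cofibrant, and its trilimits always exist.

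Suppose that $\fK$ realises $W_{\mathrm{loop}}$, and let $C(Y,y)$ be the limit of a point $y:1\to Y$. A $1$-cell $X\to C(Y,y)$ is a pair $(p,\theta)$ in $\fK(X,Y)$, where $p$ is an endomorphism of the composite $X\to1\to Y$ and $\theta:1\Rightarrow p$ is invertible. A $1$-cell between two such pairs is a pseudonatural transformation with identity component, and there is exactly one. Thus $C(Y,y)$ is chaotic, with a base point $*=(1_y,\mathrm{id})$.

The abelian group $\operatorname{Aut}(1_y)$ acts on $C(Y,y)$ by precomposition with $\theta$, and it acts freely on points. A $1$-cell $h:Y\to Y'$ induces a $1$-cell $C(Y,y)\to C(Y',hy)$ sending $(p,\theta)$ to $(hp,h\theta)$. This preserves base points and is equivariant.
\end{example}

\noindent The next lemma exploits the fact that a linear functional on an infinite product gives a $1$-cell in $\Bicat$, with no continuity requirement. For a finitely supported function $\mu$ and a function $u$ on the same set, we write $\mu(u)=\sum_s\mu(s)u(s)$.

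\begin{lemma}\label{measure}
Suppose that $\Delta_J$ is compatible. Let $k$ be a finite prime field, let $S:J\to\mathbf{Set}$ have non-empty values, and let $c\in J$. Put $U(j)=k^{S(j)}$, which is contravariant in $j$. Then there is a finitely supported $\mu:S(c)\to k$ with $\sum_s\mu(s)=1$, such that $\mu(u)=\mu(u')$ whenever $u,u'\in U(c)$ have the same image in the set $\operatorname{colim}U$.
\end{lemma}

\begin{proof}
Let $I$ be the set of such pairs $(u,u')$. For $s\in S(c)$ put $\delta(s)=(u(s)-u'(s))_{(u,u')\in I}\in k^I$. Suppose that no such $\mu$ exists. Then every linear relation among the $\delta(s)$ has coefficients summing to zero. So there is a linear map $\varphi:k^I\to k$ with $\varphi(\delta(s))=1$ for all $s$.

Let $\kappa$ be an infinite cardinal bounding the cardinalities of $J$, $I$ and all the $U(j)$. Consider the full sub-tricategory of $\Bicat$ on the $2$-categories $\Sigma^2(k^\alpha)$ for cardinals $\alpha\leq\kappa$. Let $\fK$ be a triequivalent $\Gr$-category realising $\Delta_J$, $W_{\mathrm{eq}}$, $W_{\mathrm{loop}}$ and products of at most $\kappa$ factors. In particular it has an enriched terminal object.

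Let $Y\in\fK$ correspond to $\Sigma^2k$. Then $\fK(1,Y)$ is biequivalent to $\Sigma^2k$, which identifies $\operatorname{Aut}(1_y)$ with $k$ for every point $y$. The product $Y^I$ exists and corresponds to $\Sigma^2(k^I)$. So there is a $1$-cell $h:Y^I\to Y$ inducing $\varphi$ on these automorphism groups.

Fix a point $y$, and put $C=C(Y,y)$ and $C'=C(Y,h(y)_{i\in I})$. By Example \ref{loops}, $h$ induces a $1$-cell $\tilde h:C^I\to C'$ with
\[ \tilde h\big((v_i\cdot*)_{i\in I}\big)=\varphi(v)\cdot*\qquad\text{for all }v\in k^I. \]
Let $\tau:C'\to C'$ be the action of $1\in k$. It fixes no point.

The products $C^{U(j)}$ are chaotic and form a functor on $J$. We write $f_*$ for the action of an arrow $f$. Let $\sigma,\sigma':C^{U(c)}\to C^I$ have as their components at $(u,u')$ the projections at $u$ and at $u'$ respectively. Consider the parallel pair
\[ C^{U(j)}\rightrightarrows(C')^{J(j,c)} \]
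whose components at $f:j\to c$ are $\tilde h\sigma f_*$ and $\tau\tilde h\sigma'f_*$.

For $s\in S(j)$, let $x_s$ be the point $(u(s)\cdot*)_{u\in U(j)}$ of $C^{U(j)}$. Then $f_*x_s=x_{fs}$. For $s\in S(c)$, the equation $\varphi(\delta(s))=1$ gives $\tilde h\sigma x_s=\tau\tilde h\sigma'x_s$. So each $x_s$ equalises the displayed pair. Since $S(j)$ is non-empty, Example \ref{equalisers} shows that this pair has a chaotic equaliser $F(j)$. These equalisers form a subfunctor $F:J\to\fK$ of $C^{U(-)}$.

The diagram $F$ has trilimit $1$, and $\fK$ realises $\Delta_J$. Hence the enriched limit of $F$ exists and has a point. This is a compatible family of points $x_j$ of $F(j)$. Compatibility says that the coordinates of the $x_j$ define a function from $\operatorname{colim}U$ to the points of $C$. Therefore $\sigma x_c=\sigma'x_c$. But $x_c$ is a point of $F(c)$, so taking $f=1_c$ gives
\[ \tilde h\sigma x_c=\tau\tilde h\sigma'x_c=\tau\tilde h\sigma x_c. \]
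This is a fixed point of $\tau$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conical}]
A cone with vertex $d$ over the identity of a component exhibits the terminal weight on that component as a retract of $J(d,-)$. So (1) implies (2). Proposition \ref{admissible examples} and Theorem \ref{main} give (2)$\Rightarrow$(3)$\Rightarrow$(4). Assume (4), and fix a component $J_0$.

We first find an object mapping to all objects of $J_0$. Apply Lemma \ref{measure} to $S=\sum_dJ(d,-)$, any $c\in J_0$ and any $k$. Let $\chi_d$ be the indicator function of the summand $J(d,-)$. As $\sum_d\mu(\chi_d)=1$, there is some $d$ with $\mu(\chi_d)\neq0$, and $d$ lies in $J_0$. The functions $\chi_d$ at the various objects of $J_0$ have a single image in $\operatorname{colim}U$, and so do the zero functions. If $J(d,j)$ were empty for some $j\in J_0$ then these two images would coincide, giving $\mu(\chi_d)=0$. So $d$ maps to every object of $J_0$.

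Next let $S$ be $J(d,-)$ on $J_0$ and a singleton elsewhere, and take $c=d$ and $k=\mathbb{F}_p$. For $f,g:d\to j$ and $u\in U(j)$, the restrictions of $u$ along $f$ and $g$ have the same image in $\operatorname{colim}U$. So Lemma \ref{measure} gives a finitely supported $\mu$ of total mass $1$ on the monoid $M=J(d,d)$, whose pushforwards satisfy
\begin{equation}\label{invariance}
f_*\mu=g_*\mu\qquad\text{for all }f,g:d\to j.
\end{equation}
Let $P$ be the support of $\mu$. For $f\in M$ we have $f_*\mu=\mu$, so $P\subseteq fP$. As $P$ is finite, $f$ permutes $P$ and preserves $\mu$. Hence $P$ is a disjoint union of finite minimal left ideals of $M$, on each of which $\mu$ is constant.

If $N$ and $N'$ are minimal left ideals and $t\in N'$, then $Nt=N'$. So all minimal left ideals of $M$ have the same finite cardinality $n$, which does not depend on $p$. The total mass of $\mu$ is a multiple of $n$ in $\mathbb{F}_p$, so $p$ does not divide $n$. This holds for every prime, and therefore $n=1$.

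Fix one such $\mu$, and an element $e\in P$. Then $te=e$ for all $t\in M$. Given $f,g:d\to j$, both sides of \eqref{invariance} are non-zero, so $ft=gt'$ for some $t,t'\in P$. Composing with $e$ gives $fe=ge$. Thus $fe:d\to j$ is independent of $f$, and these arrows form a cone over the identity of $J_0$.
\end{proof}

\begin{example}
The weights for pullbacks, for equalisers and for fixed points of a non-trivial group are not compatible. Neither is the weight for limits of towers, where $J=\omega^\op$. The last of these is homotopically flat, since sequential colimits in $\Gr$ preserve biequivalences. So the converse of Proposition \ref{flat necessary} is false.
\end{example}

\section{Conclusions and future directions}

\noindent Every set of admissible weights can be strictified in every small tricategory, with no cofibrancy assumption on shapes or values, and compatibly with a given trihomomorphism preserving the corresponding trilimits. This covers all weights whose enriched limits are invariably trilimits. It also covers weights, such as arbitrary powers, whose enriched limits become trilimits only in a well-chosen model.

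For general weights we have shown that
\[ \text{admissible}\ \Longrightarrow\ \text{compatible}\ \Longrightarrow\ \text{homotopically flat}. \]
The second implication is strict, and the first is an equivalence for conical weights. We have not determined whether the first is an equivalence for all weights. Theorem \ref{morphisms} also bears on the tetra-adjunction proposed in Remark 5.1.9 of \cite{Miranda}, but it treats only one trihomomorphism at a time, and we do not construct that adjunction.

\end{document}
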